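# Running Vacuum with two Gravitational Couplings and the Tensions in Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Stringy Running Vacuum Model (StRVM) alleviates the Hubble tension with a cosmological gravitational coupling larger than Newton's constant $G_N$. It has to assume a mechanism that restores $G_N$ locally, and it worsens the fit to the cosmic microwave background (CMB). We construct an effective action, with a preferred foliation, that removes both limitations. It propagates only the two graviton polarizations, at the speed of light, and has no ghost or gradient instability around the cosmological background. The background and all long-wavelength linear perturbations obey Einstein's equations with coupling $\lambda^2G_N$, while nucleosynthesis and the Solar System are governed by $G_N$. Letting the electron mass depend on the non-propagating clock of the theory, we rescale the Thomson opacity exactly by $\lambda$ throughout recombination, and we bound the required change of mass. The Hubble constant is then multiplied by $\lambda$ at fixed CMB spectra, baryon acoustic oscillations, relative supernova distances and primordial abundances, up to small corrections that we list. No mirror sector is needed. The same action gives a stable suppression of structure growth, which can exceed the one allowed in the StRVM.

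## I. Introduction

The concordance $\Lambda$CDM model describes most cosmological observations with six parameters. Calibrated on the CMB, however, it predicts a Hubble constant well below the SH0ES measurement, $H_0=73.04\pm1.04$ km/s/Mpc [2]. Some surveys also prefer less clustering than it predicts. The Running Vacuum Model (RVM), in which the vacuum energy density depends on the Hubble rate [3], is one framework in which these tensions have been addressed.

Gómez-Valent, Mavromatos and Solà Peracaula [1] studied a string-inspired version, the StRVM, with gravitational Lagrangian $c_0+R[c_1+c_2\ln(R/R_0)]$. Its new parameters are $d=16\pi G_N(c_1+c_2)$ and $\epsilon=c_2/(c_1+c_2)$. The first fixes the cosmological coupling, $G_c=G_N/d$. The second suppresses growth when it is negative. With the SH0ES data they found $d=0.924\pm0.017$ and $H_0\simeq71.3$ km/s/Mpc. Three difficulties remain.

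The first is the transition from $G_c$ to $G_N$, which is assumed in [1]. Gómez-Valent and Hassan Puttasiddappa [4] found that Vainshtein and K-mouflage screening in extended Brans-Dicke theories bridge only tiny differences between the two. Other scalar-tensor models let the coupling evolve in time [5], which gives a different cosmology. The cuscuton [6] and the closely related VCDM theory [7,8] can change the coupling in the Friedmann equation, but they leave it equal to $G_N$ for subhorizon perturbations.

The second is that a larger $G_c$ changes the ratio of the Thomson rate to the expansion rate, to which the CMB is sensitive [9,10]. Cyr-Racine, Ge and Knox [11] showed that a common rescaling of all free-fall rates and of the Thomson rate is a symmetry of the dimensionless observables. It has been realized approximately with a mirror dark sector and varying constants [11,12]. Cooray and Melchiorri [13] recently found that such realizations fit current data at $H_0\simeq72$–$75$ km/s/Mpc. They also found obstacles from Big-Bang nucleosynthesis (BBN) and from tests of the equivalence principle, and concluded that a complete model is still missing.

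The third is that the StRVM has a tachyonic scalar for $\epsilon<0$, as does any $f(R)$ theory with that sign of the second derivative [14].

In this work we give a single classical action that deals with all three. To our knowledge it is the first stable realization of a constant $G_c>G_N$ in both the background and the linear perturbations, with $G_N$ recovered locally. It also realizes the symmetry of [11] with an exactly rescaled opacity, standard BBN and no new particle.

Several ingredients are borrowed. The constraint structure and the reconstruction of the background are those of VCDM [7]. A gravitational coupling that acts as a filter in wavelength was proposed in [15]. The potential for our auxiliary metric has the form used in Eddington-inspired gravity [16]. A varying electron mass has been applied to the Hubble tension in [17], and reconstructed numerically, at fixed $G$, in [18]. Our work is analytical, and all fitted numbers below are quoted from the literature.

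The article is organized as follows. In section II we present the action. In section III we obtain the background, the linear perturbations and the ionization history. Section IV contains the results for the two tensions. In section V we discuss stability and local gravity, and in section VI we conclude. The detailed derivations are given in three Appendices.

## II. The effective action

We write $M^2=1/(8\pi G_N)$, and $q=k/a$ for the physical wave number. Let us first see why the action of [1] must be changed. Up to a negligible logarithm, its coupling for the growth of matter perturbations is

$$G_{\rm eff}=G_c\,\frac{1+4\epsilon q^2/|R_L|}{1+3\epsilon q^2/|R_L|},\qquad |R_L|=\frac{\rho_m+4c_0}{dM^2}.\tag{1}$$

For $\epsilon<0$ the pole signals the tachyon. For $\epsilon>0$ the scalar force is attractive, and even perfect screening only lowers the coupling to $G_c/[1+\epsilon\ln(R/R_0)]$. With $|\epsilon|\le10^{-7}$, as in [1], reaching $G_N$ would take $\ln(R/R_0)\sim10^6$.

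Moreover, a constant $d$ also acts during BBN. The helium fraction scales as $Y_p\propto G^{0.36}$ [19], so $d=0.924$ raises it from $0.2467$ to $0.254$. This is $6\sigma$ above the recent measurement $Y_p=0.2458\pm0.0013$ [20].

We therefore keep $d$ and $|\epsilon|$ as parameters, but realize them differently. We take $0<d<1$ and define

$$\nu\equiv1-d,\qquad \lambda\equiv d^{-1/2}.$$

Our $\nu$ is the usual RVM coefficient of $H^2$, not the product $\epsilon d$ that carries this name in [1]. On a preferred foliation the metric reads

$$ds^2=N^2dt^2-h_{ij}(dx^i+N^idt)(dx^j+N^jdt).\tag{2}$$

Let $K$ and $\sigma_{ij}$ be the trace and the traceless part of the extrinsic curvature. Let $\mathcal R$ and $D_i$ be the Ricci scalar and the covariant derivative of $h_{ij}$. The action is

$$S=S_m+\int dt\left\{\int d^3x\,N\sqrt h\left[\frac{M^2}{2}\left(\sigma_{ij}\sigma^{ij}+\mathcal R\right)-\theta K+U(\theta)\right]-\frac{\nu M^2}{2}\,W\right\},\tag{3}$$

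with

$$\begin{aligned}W=\int d^3x\,\Big\{&N\sqrt h\left[2A^{ij}\sigma_{ij}-A^{ij}A_{ij}-\ell^2D_kA_{ij}D^kA^{ij}\right]+\hat N\sqrt{\hat h}\,\hat{\mathcal R}\\&-\frac{1}{2\ell^2}\Big[\hat N\sqrt{\hat h}\Big(\frac{N^2}{\hat N^2}+\hat h^{ij}h_{ij}-2\Big)-2N\sqrt h\Big]\Big\}.\end{aligned}\tag{4}$$

The clock $\theta(t)$ is varied, but depends on time only. The symmetric traceless tensor $A_{ij}$, the scalar $\hat N$ and the spatial metric $\hat h_{ij}$, with Ricci scalar $\hat{\mathcal R}$, are auxiliary fields without time derivatives. Without $W$, Eq. (3) is the VCDM action after elimination of its multipliers.

The field equations make $A_{ij}$, $\hat N$ and $\hat h_{ij}$ copies of $\sigma_{ij}$, $N$ and $h_{ij}$ smoothed over the length $\ell$. For $\ell\to0$ the copies equal the originals, and $W\to\int N\sqrt h\,(\sigma_{ij}\sigma^{ij}+\mathcal R)$. The term $W$ then simply replaces $M^2$ by $dM^2$. To make contact with Eq. (1) we choose

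$$\ell^2(\theta)=\frac{d^2|\epsilon|}{\nu}\,\frac{M^2}{U(\theta)+4c_0}.\tag{5}$$

For $d=0.85$ and $\Omega_m^{(0)}=0.3$, its present value is $\ell_0\simeq1\,(|\epsilon|/10^{-7})^{1/2}$ Mpc.

Matter couples minimally to the metric (2). We allow the electron mass to be $m(\theta)$ times its laboratory value, at fixed fine-structure constant. The nuclear masses are shifted oppositely, so that a nucleus together with its electrons has constant rest mass. Neutral non-relativistic matter then exchanges no energy with the clock, apart from its thermal and atomic binding energies. We neglect these, together with the baryon pressure, which matters only near the Jeans scale. The choice $m\equiv1$ suffices to complete the StRVM. A non-constant $m$ is what improves its fit.

## III. Detailed phenomenology of the model

### A. Background expressions

Let $\rho$ and $p$ be the total density and pressure of matter and radiation, and let $\rho_+\equiv\rho+p>0$. After an integration by parts, $-\theta N\sqrt hK$ becomes $\dot\theta\sqrt h$. On a flat Friedmann background, $W$ and its first variations vanish at $A_{ij}=0$, $\hat N=N$, $\hat h_{ij}=h_{ij}$. Varying $N$, $\theta$ and $a$ gives

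$$U(\theta)=\rho,\qquad U'(\theta)=3H,\qquad\dot\theta=-\rho_+.\tag{6}$$

Any positive function $H(\rho)$ is thus obtained by setting $\theta=\int d\rho/(3H)$ and taking $U$ to be the inverse function. We choose

$$3M^2H^2=\begin{cases}\rho+c_0,&T>10\ {\rm keV},\\ (\rho+c_0)/d,&T<5\ {\rm keV},\end{cases}\tag{7}$$

with any smooth interpolation in between. Here $T$ is the photon temperature, which labels $\rho$. We also set $m=1$ for $T>10$ keV, so BBN is standard.

At lower temperatures $U=3\theta^2/(4dM^2)-c_0$. The expansion is then that of the RVM with $\rho_{\rm vac}=c_0+3\nu M^2H^2$ and conserved matter, that is, of General Relativity (GR) with coupling $G_c$.

### B. Linear perturbations

We show in Appendix A that eliminating the auxiliary fields multiplies the quadratic part of $N\sqrt h(\sigma_{ij}\sigma^{ij}+\mathcal R)$ by

$$Z(k,t)=1-\frac{\nu}{1+\ell^2q^2},\qquad d\le Z<1.\tag{8}$$

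The factor is the same for scalar, vector and tensor modes. We define $G(k,t)=G_N/Z$.

Let $\Phi$ and $\Psi$ be the lapse and curvature potentials of the Newtonian gauge. In that gauge, let $\delta\rho_N$ be the density perturbation and $\partial_ij_N$ the momentum density. Let $\Sigma$ be the anisotropic stress, denoted $(\rho+p)\sigma$ in [21]. For arbitrary conserved matter, and with no quasistatic approximation, we find

$$-q^2\Psi=4\pi G\,(\delta\rho_N-3Hj_N),\qquad q^2(\Psi-\Phi)=12\pi G\,\Sigma+q^2\frac{\dot Z}{Z}\psi,\tag{9}$$

$$\psi=-\frac{j_N}{\tfrac23M^2Zq^2+\rho_+}.\tag{10}$$

The matter equations have their standard form. With Eq. (5), the coupling is

$$\mu\equiv\frac{G}{G_c}=1-\frac{s}{1+s/\nu},\qquad s\equiv\frac{|\epsilon|\,dM^2q^2}{\rho+4c_0}\le\frac{|\epsilon|\,k^2a}{3H_0^2\Omega_m^{(0)}}.\tag{11}$$

*For $\ell\to0$ and $T<5$ keV, the whole linear system is exactly that of GR with coupling $G_c$.* Indeed, $Z=d$ in this limit, Eqs. (9) are two of Einstein's equations, and the others are derived in Appendix A. The statement includes horizon crossing and the neutrino anisotropic stress.

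For finite $\ell$ the relative correction to the coupling is at most $s$. The last term of Eq. (9) obeys, at every $k$,

$$\left|\frac{\dot Z}{Z}\psi\right|\le\frac{3\nu\ell^2}{2d^2M^2}\left|\frac{\dot s}{s}\,j_N\right|.$$

Since $\dot s/s=\mathcal O(H)$ and $j_N=\mathcal O(M^2H\Psi)$ for matter growth, this is of order $|\epsilon|\Psi$.

Once radiation is negligible, $s=|\epsilon|q^2/|R_L|$. For $\epsilon<0$, Eq. (1) reads $G_{\rm eff}/G_c=1-s/(1-3s)$. Our growth coupling agrees with it to first order in $\epsilon$, which is the order retained in the fits of [1]. It has no pole, however, and it decreases monotonically from $G_c$ to $G_N$.

### C. Ionization history

Take a flat reference cosmology in GR, with coupling $G_N$ and standard atomic physics. We mark its quantities with a bar. We give our model the same physical densities, the same temperatures and the same helium fraction. Then $H(a)=\lambda\bar H(a)$ for $T<5$ keV.

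Let $x$ be the number of free electrons per hydrogen nucleus. The Thomson rate is $\dot\kappa=n_Hx\sigma_T$, with $\sigma_T\propto m^{-2}$. Hence $\dot\kappa/H$ equals its reference value precisely when

$$x(a)=\lambda\,m^2(a)\,\bar x(a).\tag{12}$$

This is one condition on one function, so the individual atomic rates need not all scale by $\lambda$. To solve it, we substitute $m=\sqrt{x/(\lambda\bar x)}$ in the kinetic equations of recombination, which then form a closed system. Its solution defines $m(a)$, and hence $m(\theta)$, because $\theta$ is monotonic. We insert this function in the action. By uniqueness of solutions of the kinetic equations, the resulting ionization history satisfies Eq. (12).

At $\lambda=1$ the closed system is solved by the reference history, with $m=1$. For any smooth finite system of rate equations, including a multilevel atom, continuous dependence on parameters therefore gives a solution for $\lambda$ near one.

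In Appendix B we obtain a stronger statement for the standard description, namely Saha equilibrium followed by the three-level atom at the radiation temperature. There no expansion in $\lambda-1$ is needed. *The solution exists throughout recombination and satisfies*

$$\lambda^{-1/2}\le m(a)\le1.\tag{13}$$

We let $m$ pass from $1$ to $\lambda^{-1/2}$ between 10 and 5 keV. It then follows Eq. (12), and returns to $1$ in the dark ages, say at $z\simeq30$.

## IV. Results

### A. The Hubble tension

Write the Einstein-Boltzmann equations [21] with $\ln a$ as time variable, in terms of density contrasts, velocities and multipoles. Their coefficients are then functions of $k/(aH)$, of $\dot\kappa/H$, of the fractions $8\pi G_c\rho_i/(3H^2)$ and of the neutrino masses in units of the temperature. By section III, all of these take their reference values if $k=\lambda\bar k$. The hypotheses of the symmetry of [9,11] are thus met exactly.

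Every transfer function at wave number $k$ therefore equals the reference one at $k/\lambda$. Conformal times and comoving distances are divided by $\lambda$, so the line-of-sight integrals are unchanged too. With the primordial spectrum $\mathcal P(k)=\bar{\mathcal P}(k/\lambda)$ we obtain

$$\begin{gathered}H_0=\lambda\bar H_0,\qquad r_d=\bar r_d/\lambda,\qquad M_B=\bar M_B+5\log_{10}\lambda,\\ C_l^{TT},\ C_l^{TE},\ C_l^{EE},\ C_l^{\phi\phi},\ D_M/r_d,\ Hr_d,\ \Omega_m^{(0)},\ \sigma_8,\ Y_p,\ {\rm D/H}\quad\text{unchanged}.\end{gathered}\tag{14}$$

Here $r_d$ is the sound horizon at the drag epoch, $D_M$ is the comoving distance, and $M_B$ is the inferred absolute magnitude of Type Ia supernovae. The value of $\sigma_8$ is unchanged because the radius $8h^{-1}$ Mpc is also divided by $\lambda$.

Three corrections to Eq. (14) should be kept in mind.

1. **Finite $\ell$.** This changes the equations at relative order $s$. For $\ell_0=10$ kpc, Eq. (11) gives $s<2\times10^{-4}$ at all times for $k\le1\,{\rm Mpc}^{-1}$.

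2. **The transition in Eq. (7).** The adiabatic curvature perturbation is conserved through it, by energy conservation [22], up to terms of order $(k/aH)^2$. At 5 keV these are of order $10^{-4}$ or less for $k\le0.5\,{\rm Mpc}^{-1}$.

3. **Reionization.** Eq. (12) is not imposed at $z\lesssim30$. The optical depth $\tau_{\rm reio}$ can be kept fixed by rescaling $1+z_{\rm reio}$ by about $\lambda^{2/3}$, but the visibility profile moves slightly. This affects the reionization bump at low multipoles. At high multipoles only $e^{-2\tau_{\rm reio}}$ enters.

As an example, take as reference the $\Lambda$CDM fit of [1] to Planck, supernovae, baryon acoustic oscillations and chronometers, without SH0ES. We choose $d=0.85$, so that $\lambda=1.0847$. By Eq. (13), the electron mass never changes by more than $4\%$. The outcome is shown in Table I.

| | $\Lambda$CDM reference [1] | StRVM with SH0ES [1] | This work, $d=0.85$ |
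|---|---|---|---|
| $H_0$ (km/s/Mpc) | $67.80\pm0.36$ | $71.27^{+0.76}_{-0.73}$ | $73.54\pm0.39$ |
| $r_d$ (Mpc) | $147.69$ | $141.52$ | $136.16$ |
| $M_B$ | $-19.430\pm0.011$ | $-19.323^{+0.023}_{-0.022}$ | $-19.254\pm0.011$ |
| Offset from the SH0ES $M_B$ | $6\sigma$ | $2\sigma$ | none |
| $\chi^2_{\rm CMB}$ at the best fit | $2768.32$ | $2775.60$ | as the reference |
| $Y_p$ | $0.247$ | $0.254$ | $0.247$ |

*Table I. The last column follows from the first by Eq. (14), subject to the three corrections above. It is not a new fit. The SH0ES value is $M_B=-19.253\pm0.027$ [2], and $d$ was chosen to match it. The StRVM helium fraction is our estimate from section II.*

Thus the residual tension of the StRVM, its CMB penalty and its helium excess are removed together.

The reference need not be $\Lambda$CDM. A minimally coupled scalar field is included by rescaling $\phi\to\phi/\lambda$ at fixed potential energy. For instance, the best model in [13] is axion-like early dark energy. Without SH0ES it has $\Delta\chi^2=-8.7$ relative to $\Lambda$CDM at $H_0=71$ km/s/Mpc, which degrades to $-5.7$ at $73$ and to $+4.4$ at $75$. Taking its best fit as the reference keeps the value $-8.7$ at both larger Hubble constants. This holds up to the same corrections, and at the price of the additional parameter $\lambda$ and the tuned function $m$.

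### B. The growth of structure

If $\ell_0$ is of megaparsec size, the model departs from the reference at late times by clustering less. For subhorizon dust and negligible radiation, Eq. (20) below gives

$$\delta''+\left(2-\tfrac32\Omega_m\right)\delta'=\tfrac32\,\Omega_m\,\mu\,\delta,\tag{15}$$

where primes denote $d/d\ln a$.

In the matter era $u\equiv s/\nu$ is proportional to $a$, and $\mu=(1+d\,u)/(1+u)$. Put $\delta=aF(u)$ and $\vartheta=u\,\partial_u$. Eq. (15) becomes

$$\vartheta\left(\vartheta+\tfrac52\right)F+u\,(\vartheta+1-p_+)(\vartheta+1-p_-)F=0,\qquad p_\pm=\frac{-1\pm\sqrt{1+24d}}{4}.$$

The growing mode is therefore

$$\delta=a\;{}_2F_1\!\left(1-p_+,\,1-p_-;\,\tfrac72;\,-s/\nu\right).\tag{16}$$

Solutions of this type are known in $f(R)$ gravity [23]. Ours is regular for all $s\ge0$. It behaves as $a(1-3s/7)$ at small $s$, and as $a^{p_+}$ at large $s$, with $p_+=0.907$ for $d=0.85$.

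Including the vacuum-dominated era, let $F_0$ be the present ratio of $\delta$ to its value for $\epsilon=0$. We show in Appendix C that, for $d\ge3/4$ and any $|\epsilon|$,

$$I(8/3)\le-\ln F_0\le I(2),\qquad I(B)\equiv\frac{3}{2B}\int_0^1\frac{da}{a}\,\Omega_m\,(1-\mu)\,(1-a^B).\tag{17}$$

The two bounds differ by at most a factor $4/3$. Since $s/a$ and $\Omega_m$ decrease with $a$, restricting the integral to $a\le a_1$ gives

$$-\ln F_0\ge\frac{9\nu}{16}\,\Omega_m(a_1)\left(1-a_1^{8/3}\right)\ln\left[1+\frac{s(a_1)}{\nu}\right].\tag{18}$$

For example, take $d=0.85$, $\Omega_m^{(0)}=0.3$, $|\epsilon|=10^{-6}$, $k=0.2\,h\,{\rm Mpc}^{-1}$ and $a_1=0.3$. Then $s(a_1)/\nu=0.64$ and $-\ln F_0\ge0.037$. The linear power at this scale is reduced by at least $7\%$, while $1-\mu<4\times10^{-4}$ up to recombination. Lensing is reduced as well, so data will bound $|\epsilon|$.

In [1] the breakdown of the expansion in $\epsilon$ required $|\epsilon|\lesssim10^{-7}$, which limited the effect on $\sigma_8$ to about one percent. That theoretical restriction is absent here.

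## V. Stability and local gravity

We first count the degrees of freedom. After the integration by parts of section III A, the only local velocity in the gravitational action is that of the unit-determinant part of $h_{ij}$. It enters through $\sigma_{ij}$ and supplies ten phase-space variables per point. The three first-class constraints of spatial diffeomorphisms remove six. At most two gravitational degrees of freedom remain, also at the non-linear level.

The remaining fields, $N$, $\det h$, $A_{ij}$, $\hat N$ and $\hat h_{ij}$, obey equations whose linearization is invertible at every wave number (Appendix A). They are therefore determined order by order in cosmological perturbation theory.

The two tensor modes $\gamma_{ij}$ have the quadratic Lagrangian

$$L_T=\frac{a^3M^2Z}{8}\left(|\dot\gamma_{ij}|^2-q^2|\gamma_{ij}|^2\right).\tag{19}$$

They have positive kinetic energy and travel at the speed of light. The vector modes are constrained, as in GR.

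The scalar modes are those of matter. Consider a barotropic fluid with sound speed $c_s$, and let $\chi$ be the fractional perturbation of its particle number per coordinate volume. Appendix A gives

$$L_S=\frac{a^3\rho_+}{2}\left[\frac{|\dot\chi|^2}{q^2(1+y)}-\frac{c_s^2-y/3}{(1+y)^2}|\chi|^2\right],\qquad y\equiv\frac{3\rho_+}{2M^2Zq^2}.\tag{20}$$

The kinetic term is positive at all wavelengths. The squared frequency is $(c_s^2q^2-4\pi G\rho_+)/(1+y)$, so the only instability is the ordinary Jeans one.

Consider now a static mass $m_s$, at distances well inside the Hubble radius. Eqs. (8) and (9) give $\Phi=\Psi$, with $G=G_N[1+\nu/(d+\ell^2q^2)]$. Fourier transformation yields

$$\Phi=\Psi=-\frac{G_c\,m_s}{r}\left(1-\nu\,e^{-v}\right),\qquad v\equiv\frac{\sqrt d\;r}{\ell}.\tag{21}$$

The Yukawa term is repulsive. It involves no ghost, because it arises from constraints rather than from the exchange of a particle. The coupling measured by the force, $G(r)=r^2\partial_r\Phi/m_s$, satisfies

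$$0\le\frac{G(r)}{G_N}-1=\frac{\nu}{d}\left[1-(1+v)e^{-v}\right]\le\frac{\nu r^2}{2\ell^2}.\tag{22}$$

For $d=0.85$ and $\ell_0\ge10$ kpc, this is below $10^{-16}$ within 50 AU. Cepheids and supernovae also feel $G_N$, as the use of the distance ladder in Table I requires.

The same suppression is found by power counting in the non-linear equations. The auxiliary metric enters the equations for $N$ and $h_{ij}$ only through terms without derivatives, of size $\nu/\ell^2$ times the difference of the two metrics. The tensor $A_{ij}$ obeys

$$A_{ij}-\ell^2N^{-1}D^k(ND_kA_{ij})=\sigma_{ij},$$

so a system of size $r\ll\ell$ sources it at order $(r/\ell)^2\sigma_{ij}$. Dropping these terms leaves VCDM with coupling $G_N$, whose weak-field, short-distance limit is GR [7]. We do not claim an existence theorem for strong fields.

Finally, $m(\theta)=1$ identically at late times. The present matter action is the standard one, so it gives no composition-dependent force and no drift of atomic clocks.

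## VI. Summary, discussion and outlook

We have constructed the transition between $G_c$ and $G_N$ that the StRVM had to assume. The resulting theory has the cosmological equations of GR with coupling $G_c$ at long wavelengths, standard nucleosynthesis and standard local gravity. It replaces the tachyonic growth suppression of the StRVM by a stable one. Its clock also allows the opacity to be rescaled exactly. The Hubble constant can then be raised to the SH0ES value at fixed acoustic peaks and damping tail, without the mirror sector whose difficulties are described in [13].

The result has definite limits. The action is a classical effective one, with a preferred foliation and instantaneous constraints. We have not derived it from string theory, so the link between $\epsilon$ and supergravity breaking proposed in [1] does not carry over. Nor have we studied its radiative stability. The functions $U$ and $m$ are reconstructed, and $m$ is tuned to the reference ionization history. The model therefore accommodates the measured $H_0$ but does not predict it.

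The model can nonetheless be tested. All cosmic time intervals are divided by $\lambda$, so the example of Table I has an age of about 12.7 Gyr. Stellar ages and cosmic chronometers are not invariant under Eq. (14), and they constrain $\lambda$ directly. The example also requires gravity to strengthen by $18\%$ across the scale $\ell_0$, equally for matter and for light. A likelihood analysis including these data, and the reionization bump, is left for future work.

## Appendix A: Cosmological perturbations

### 1. Elimination of the auxiliary fields

Put $X=\ell^2q^2$. At linear order $A_{ij}=\sigma_{ij}/(1+X)$. The terms of $W$ containing $A_{ij}$ then reduce to $\sigma_{ij}\sigma^{ij}/(1+X)$.

For the other terms, introduce at each fixed time the Euclidean four-metrics $g={\rm diag}(N^2,h_{ij})$ and $\hat g={\rm diag}(\hat N^2,\hat h_{ij})$, both independent of their first coordinate. Up to a total derivative these terms are

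$$\sqrt{\hat g}\,R(\hat g)-\frac{1}{2\ell^2}\left[\sqrt{\hat g}\,(\hat g^{ab}g_{ab}-2)-2\sqrt g\right].$$

Let $\gamma$ and $\hat\gamma$ be the perturbations of $g$ and $\hat g$ in a background orthonormal frame, and let $b=\gamma-\hat\gamma$. Let ${\rm Ric}$ and ${\rm Ein}$ be the linearized Ricci and Einstein operators. The quadratic part, per unit background volume, is

$$-\tfrac12\,\hat\gamma\cdot{\rm Ein}[\hat\gamma]-\frac{1}{4\ell^2}\left[b\cdot b-\tfrac12({\rm tr}\,b)^2\right].\tag{A1}$$

It is stationary when

$$\gamma=\hat\gamma+2\ell^2\,{\rm Ric}[\hat\gamma].\tag{A2}$$

By the Bianchi identity, ${\rm Ric}[\hat\gamma]$ satisfies the de Donder condition. Hence ${\rm Ric}\circ{\rm Ric}=(q^2/2)\,{\rm Ric}$. The operator in (A2) therefore has eigenvalues $1$ and $1+X$, so it is invertible, and ${\rm Ein}[\hat\gamma]={\rm Ein}[\gamma]/(1+X)$.

On the solution, the second term of (A1) equals $-\frac12b\cdot{\rm Ein}[\hat\gamma]$. The total is $-\frac12\gamma\cdot{\rm Ein}[\gamma]/(1+X)$. This is the quadratic part of $N\sqrt h\,\mathcal R$ divided by $1+X$, which proves Eq. (8). Eq. (19) follows.

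### 2. Scalar equations

We use time reparametrizations to leave $\theta$ unperturbed. We use spatial diffeomorphisms to set

$$N=1+\alpha,\qquad h_{ij}N^j=\partial_i\psi,\qquad h_{ij}=a^2e^{2\zeta}\delta_{ij}.$$

Suppressing complex conjugation, the terms of Eq. (3) proportional to $M^2$ give

$$L_g=a^3M^2Z\left[\tfrac13q^4\psi^2+q^2\zeta^2+2q^2\alpha\zeta\right].\tag{A3}$$

To these we add $\sqrt h\,(NU+\dot\theta)$ and the matter action. Let $\delta\rho$, $\delta p$ and $\partial_ij$ be the matter perturbations on the preferred slices. Varying $\alpha$, $\psi$ and $\zeta$, and using Eq. (6), we obtain

$$2M^2Zq^2\zeta=\delta\rho,\qquad\tfrac23M^2Zq^2\psi=-j,\qquad\tfrac23M^2Zq^2(\zeta+\alpha)=-\delta p-\rho_+\alpha.\tag{A4}$$

With $\delta K=3(\dot\zeta-H\alpha)+q^2\psi$, the conservation laws of matter are

$$\partial_t j+3Hj+\delta p+\rho_+\alpha=\Sigma,\qquad\partial_t\delta\rho+3H(\delta\rho+\delta p+\rho_+\alpha)+\rho_+\delta K=q^2j.$$

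Substitution of (A4) turns them into

$$-\tfrac23M^2q^2\left[Z(\dot\psi+H\psi+\zeta+\alpha)+\dot Z\psi\right]=\Sigma,\tag{A5}$$

$$\left(\tfrac23M^2Zq^2+\rho_+\right)\delta K=-2M^2q^2\dot Z\,\zeta.\tag{A6}$$

By spatial covariance, (A5) is also the traceless field equation.

The Newtonian-gauge variables are

$$\Phi=\alpha+\dot\psi,\qquad\Psi=-\zeta-H\psi,\qquad\delta\rho_N=\delta\rho+\dot\rho\,\psi,\qquad j_N=j-\rho_+\psi.$$

The first two equations of (A4) give the Poisson equation in (9) and Eq. (10). Eq. (A5) gives the second equation in (9). The definitions and (A4) also imply

$$2M^2Z(\dot\Psi+H\Phi)=-j_N-\tfrac23M^2Z\,\delta K-(2M^2Z\dot H+\rho_+)\psi.\tag{A7}$$

For $Z=d$, Eq. (A6) gives $\delta K=0$. For $T<5$ keV, Eq. (7) gives $2dM^2\dot H=-\rho_+$. Eq. (A7) is then the $0i$ Einstein equation with coupling $G_c$. Its time derivative, combined with momentum conservation and Eq. (9), gives the remaining trace equation.

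### 3. Reduced action for a fluid

Put $j=\rho_+V$ and $\chi=\delta\rho/\rho_++3\zeta$. The first-order action of an irrotational barotropic fluid, together with the terms in $\theta$, contributes

$$L_f=a^3\rho_+\left[V\dot\chi-\tfrac12q^2V^2+q^2V\psi-\tfrac12c_s^2(\chi-3\zeta)^2-\alpha(\chi-3\zeta)\right].$$

Variation of $L_g+L_f$ reproduces (A4) and both conservation laws. The equations of $\alpha$, $\psi$ and $V$ give

$$3\zeta=\frac{y\chi}{1+y},\qquad\psi=-yV,\qquad V=\frac{\dot\chi}{q^2(1+y)}.$$

Substituting them back yields Eq. (20).

It remains to check the invertibility used in section V. The Hessian of $(L_g+L_f)/a^3$ in $(\alpha,\zeta)$ has determinant $-(2M^2Zq^2+3\rho_+)^2\neq0$. The momentum conjugate to the unit-determinant metric is proportional to $P_{ij}=\sigma_{ij}-\nu A_{ij}$. At fixed momentum, the equation of $A_{ij}$ is $(d+X)A_{ij}=P_{ij}$, which is invertible. So is (A2).

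## Appendix B: Bounds on the electron mass

At fixed fine-structure constant, the binding energy, the two-photon rate and the recombination coefficient scale as [17]

$$E=m\bar E,\qquad\Lambda_{2\gamma}=m\bar\Lambda_{2\gamma},\qquad\alpha_B(T)=m^{-2}\bar\alpha_B(T/m).$$

The function $\bar\alpha_B$ is decreasing.

While the plasma is fully ionized, $x=\bar x$ and Eq. (12) gives $m=\lambda^{-1/2}$. Recombination takes place at temperatures far below the binding energies. There each Saha factor, proportional to $m^{3/2}e^{-m\bar E_i/T}$, decreases with $m$, and so does the equilibrium value of $x$. The function $x-\lambda m^2\bar x$ is thus strictly decreasing in $m$. It is non-negative at $m=\lambda^{-1/2}$ and negative at $m=1$. It therefore has a unique zero in the interval (13). This covers the equilibrium stage, including helium.

Once helium is neutral, we continue from the equilibrium value with the three-level equation [24],

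$$H\frac{dx}{d\ln a}=-\Gamma\left[x^2-\mathcal S\,(1-x)\right],\qquad\mathcal S=\frac{1}{n_H}\left(\frac{m_eT}{2\pi}\right)^{3/2}e^{-E/T},\tag{B1}$$

$$\frac{n_H}{\Gamma}=\frac{1}{\alpha_B}+\frac{(m_eT/2\pi)^{3/2}\,e^{-E/4T}}{\Lambda_{2\gamma}+\Lambda_\alpha},\qquad\Lambda_\alpha=\frac{H(3E)^3}{(8\pi)^2n_H(1-x)}.\tag{B2}$$

Here $m_e=m\,\bar m_e$. With $H=\lambda\bar H$ and $m=\sqrt{x/(\lambda\bar x)}$, this is a scalar equation $dx/d\ln a=\mathcal F(a,x)$, smooth for $0<x<1$. Since $\mathcal F$ has a negative limit at $x=1$, solutions stay below one.

The reference solution starts on the equilibrium curve, which decreases with time, and so it stays above that curve. Hence

$$\Delta\equiv\bar x^2-\bar{\mathcal S}(1-\bar x)\ge0.$$

We now compare $x$ with $\bar x$ and with $\lambda\bar x$.

At $x=\bar x$ we have $m=\lambda^{-1/2}$, so $\mathcal S\ge\bar{\mathcal S}$ and $\Lambda_\alpha=\lambda m^3\bar\Lambda_\alpha=m\bar\Lambda_\alpha$. The first term of $n_H/\Gamma$ is at least $m^2$ times its reference value. The second is multiplied by $m^{1/2}e^{(1-m)\bar E/4T}\ge m^2$. Thus $\Gamma\le\lambda\bar\Gamma$, and

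$$\mathcal F(a,\bar x)\ge-\frac{\Gamma\Delta}{\lambda\bar H}\ge-\frac{\bar\Gamma\Delta}{\bar H}=\frac{d\bar x}{d\ln a}.\tag{B3}$$

At $x=\lambda\bar x<1$ we have $m=1$, so $\mathcal S=\bar{\mathcal S}$. Also $\Lambda_\alpha\ge\bar\Lambda_\alpha$, and hence $\Gamma\ge\bar\Gamma$. Because $1-\lambda\bar x\le\lambda^2(1-\bar x)$, the bracket in (B1) is at least $\lambda^2\Delta$. Therefore

$$\mathcal F(a,\lambda\bar x)\le-\frac{\lambda\bar\Gamma\Delta}{\bar H}=\frac{d(\lambda\bar x)}{d\ln a}.\tag{B4}$$

By the comparison theorem for scalar differential equations, $\bar x\le x\le\min(1,\lambda\bar x)$ at all later times. The solution thus exists on the whole interval, and Eq. (13) follows from Eq. (12).

## Appendix C: Bounds on the growth suppression

Write $\Omega=\Omega_m(a)$, so that $\Omega'=-3\Omega(1-\Omega)$. The growth rate $f=\delta'/\delta$ obeys

$$f'=\tfrac32\Omega\mu-f^2-\left(2-\tfrac32\Omega\right)f,\tag{C1}$$

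with $f\to1$ as $a\to0$. For any $\mu\in[d,1]$ one finds

$$\left(f-\sqrt\Omega\right)'\Big|_{f=\sqrt\Omega}\le\tfrac12\left(\Omega-\sqrt\Omega\right)\le0,\qquad(f-\Omega d)'\Big|_{f=\Omega d}\ge\Omega d\left(\tfrac52-\tfrac32\Omega-\Omega d\right)\ge0.$$

The right-hand side of (C1) decreases with $f$ for $f>0$. A violation of either bound would therefore grow toward the past, contradicting the initial condition. Hence $\Omega d\le f\le\sqrt\Omega$. The same holds for the rate $\bar f$ obtained with $\mu=1$.

The difference $e=\bar f-f$ satisfies

$$e'+\mathcal B\,e=\tfrac32\Omega(1-\mu),\qquad\mathcal B=f+\bar f+2-\tfrac32\Omega.\tag{C2}$$

For $d\ge3/4$ the bounds on the rates give

$$2\le\mathcal B\le2+2\sqrt\Omega-\tfrac32\Omega\le\tfrac83.$$

The source in (C2) is non-negative, and the Green function lies between $(a'/a)^{8/3}$ and $(a'/a)^2$ for $a'\le a$. Inserting these in $-\ln F_0=\int_0^1e\,da/a$ and exchanging the integrations gives Eq. (17).
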